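\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\def\gG{\mathfrak{G}}
\def\gN{\mathfrak{N}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\ha{\hat{\alpha}}
\def\hb{\hat{\beta}}
\def\hJ{\hat{J}}
\def\hM{\widehat{M}}
\def\ve{\varepsilon}
\def\wP{\mathsf{p}}
\def\wQ{\mathsf{q}}
\def\wR{\mathsf{r}}
\def\ws{\mathsf{s}}
\def\wt{\mathsf{t}}
\def\Cs{${\bf C}^*$}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Separable ${\bf C}^*$-models of measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enock studied the passage from measured quantum groupoids to \Cs-algebras when the basis is central. We treat an arbitrary basis. For every measured quantum groupoid with separable predual, the fundamental unitary is a \Cs-pseudo-multiplicative unitary over a separable weakly dense subalgebra of the basis. Its two legs are separable \Cs-algebras, to which the coproducts, co-inverses, scaling groups, modular groups and Haar operator-valued weights restrict. When the basis is central, we obtain a continuous field of \Cs-algebras with the cancellation property; in the abelian case, a second countable locally compact groupoid with a continuous Haar system. We also show that the canonical algebra used by Enock does not in general have the multiplier property asserted for it.
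\end{abstract}

\keywords{Measured quantum groupoids, ${\bf C}^*$-pseudo-multiplicative unitaries, continuous fields of ${\bf C}^*$-algebras}
\maketitle

\section{Introduction}

\subsection{}
A locally compact quantum group can be described equally well by a von Neumann algebra or by a \Cs-algebra (\cite{KV1}, \cite{KV2}). The \Cs-algebra is recovered from the multiplicative unitary (\cite{BS}, \cite{W}); this is the quantum form of Weil's theorem on measurable groups. For measured groupoids, Ramsay \cite{Ra} proved that a locally compact topology still exists, although it is no longer unique. Measured quantum groupoids (\cite{L}, \cite{E1}), which rest on Vallin's pseudo-multiplicative unitaries \cite{Va}, include both classes, and it is natural to ask whether they too carry a topology.

\subsection{}
Enock took up this problem in \cite{E2}, assuming that the basis is central. He considered the norm-closed span $A_n(W)$ of all slices of the fundamental unitary $W$. His main theorem states that this \Cs-algebra is invariant under the structure maps, that it is a continuous field, and that the coproduct maps it into the multipliers of its relative tensor square.

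For a general basis, Timmermann \cite{Ti} introduced \Cs-pseudo-multiplicative unitaries and proved that their legs are Hopf \Cs-bimodules under a regularity assumption. He pointed out that one can pass from this setting to von Neumann algebras, but that no canonical passage in the other direction can be expected. There are \Cs-algebraic theories for finite bases \cite{Cr} and for bases with a separability idempotent \cite{KVD}. In \cite{E3}, using a new definition of the fiber product, Enock attaches to any measured quantum groupoid a canonical weakly dense locally compact quantum groupoid. A canonical construction cannot be separable in general: a non-constant element of $L^\infty[0,1]$ has a non-separable orbit under measure preserving transformations. To our knowledge, it was not known whether every $W$ comes from a \Cs-pseudo-multiplicative unitary.

\subsection{}
We prove the following result, stated in full in \ref{main}. It makes no assumption on the basis and no regularity assumption.

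\medskip
\noindent{\bf Theorem.} {\it Let $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ be a measured quantum groupoid such that $M$ has separable predual. There are separable weakly dense \Cs-algebras $B\subset N$, $A\subset M$, $\widehat A\subset\hM$ such that $W$ is a \Cs-pseudo-multiplicative unitary over $B$, with legs $A$ and $\widehat A$. The coproducts, co-inverses, scaling groups, modular groups and Haar operator-valued weights of $\gG$ and of its dual restrict to these algebras.}
\medskip

When the basis is central, $A$ can be chosen to be a continuous field over a second countable space, and both $\Gamma(A)(1\otimes A)$ and $\Gamma(A)(A\otimes 1)$ are total in its relative tensor square (\ref{thcentral}). This special case does not follow from \cite{E2}. In fact, the multiplier property stated there for $A_n(W)$ fails for the pair groupoid on a countable set (\ref{counter}), so a choice of smaller algebras is necessary.

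\subsection{}
The difficulty is one of self-consistency. By a non-commutative Lusin argument (compare \cite{Sa}), countably many operators become continuous after multiplication by a suitable element of $N$. But this element must then be added to $B$, and it creates new discontinuities through the other actions of $N$ on the Hilbert space. We show that, with well-chosen cut-offs, the process stops after three steps. The cut-offs come from quasi-central approximate units (\cite{Ar}, \cite{AP}, \cite{Ka}). The key point, \ref{onestep}, is an asymptotic version of the fact that a sub-invariant projection of a quantum group is trivial (\cite{KV1}, 6.4). The algebras $C_\ws$ used in its proof play the role of the algebra $\mathcal C(V)$ of \cite{BS} and \cite{BSV}.

\subsection{}
Chapter \ref{pr} contains the facts we quote, and the counterexample. Chapter \ref{lusin} proves a Lusin theorem for correspondences, and chapter \ref{three} verifies its hypotheses for a measured quantum groupoid. The main theorem is proved in chapter \ref{models}. Chapters \ref{central} and \ref{abelian} treat the central and the abelian cases.

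\section{Preliminaries}
\label{pr}
We fix notation (\ref{not}), list the known results which will be used (\ref{facts}), and recall Timmermann's definition (\ref{pmu}). All Hilbert spaces are separable, and all von Neumann algebras have separable predual.

\subsection{Notations}
\label{not}
We write $[X]$ for the norm-closed linear span of $X$, and $|x|^2=x^*x$. The algebra $N$ acts on $H_\nu$, and $n^o=J_\nu n^*J_\nu$. Let $\ve$ be a normal unital anti-representation (resp. representation) of $N$ on $K$. We denote by $\cE_\ve$ the space of operators $\xi:H_\nu\to K$ such that $\xi n^o=\ve(n)\xi$ (resp. $\xi n=\ve(n)\xi$). It is a Hilbert module over $N$ (resp. $N^o$), and a $\nu$-bounded vector is identified with the corresponding element of $\cE_\ve$. For $X\subset\cE_\ve$ and $B\subset N$, we put $X\cdot B=[XB]$ (resp. $[XB^o]$). If $I$ is an anti-unitary on $K$, then $I\xi$ stands for $I\xi J_\nu$. On a relative tensor product, $\lambda_\xi$ inserts $\xi$ as the first leg, and $\rho_\eta$ inserts $\eta$ as the last leg.

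The group $G=\mathbb R^2$ will act on various spaces of operators. An element is {\it continuous} if its orbit map is norm continuous. A bounded sequence is {\it equicontinuous} if its orbit maps are. A separable $G$-\Cs-algebra has an equicontinuous sequential approximate unit: convolve any sequential approximate unit with a probability density in $C_c(G)$.

\subsection{Measured quantum groupoids}
\label{facts}
Let $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ be a measured quantum groupoid. Put $\Phi=\nu\circ\alpha^{-1}\circ T$, and let $H,\Lambda,J,\Delta$ be the associated objects of modular theory. A hat refers to the dual, which also acts on $H$. The following results are in \cite{L} and (\cite{E1}, 2.2 and 3.6--3.11); most of them are recalled in chapter 3 of \cite{E2}.

\smallskip
(F1) The co-inverses are $R(x)=\hJ x^*\hJ$ and $\widehat R(y)=Jy^*J$. We have $M\cap\hM=\alpha(N)$ and
\[\beta(n)=\hJ\alpha(n^*)\hJ,\qquad \hb(n)=J\alpha(n^*)J,\qquad \ha(n)=J\beta(n^*)J=\hJ\hb(n^*)\hJ.\]
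We call the four commuting maps $\alpha,\beta,\ha,\hb$ the {\it corners}.

\smallskip
(F2) The unitary $W:H\,{}_\beta{\otimes}_\alpha H\to H\,{}_\alpha{\otimes}_{\hb}H$ satisfies $W_{12}W_{13}W_{23}=W_{23}W_{12}$, commutes with $M'\otimes1$, and satisfies
\[\Gamma(x)=W^*(1\otimes x)W,\qquad W^*=(\hJ\otimes J)W(\hJ\otimes J).\]
With an index indicating the leg, it carries the actions $\alpha_1,\hb_1,\beta_2,\hb_2,\ha_2$ to $\alpha_2,\hb_1,\beta_2,\beta_1,\ha_2$ respectively. The slices $u(\xi,\eta)=\rho_\eta^*W\rho_\xi$, for $\xi\in\cE_\alpha$ and $\eta\in\cE_{\hb}$, are weakly total in $M$. It follows that $R(u(\xi,\eta))=u(J\eta,J\xi)$ and
\begin{equation}\label{slices}
\alpha(n)^*u(\xi,\eta)\beta(m)=u(\xi m^o,\eta n),\qquad
\beta(m)u(\xi,\eta)\alpha(n)^*=u(\hb(m)\xi,\alpha(n)\eta).
\end{equation}

(F3) The scaling group is $\tau_t=\Ad P^{it}$. The unitaries $P^{it}$ commute with $J$, $\hJ$, $\Delta$ and the modulus $\delta$, and $P^{it}\otimes P^{it}$ commutes with $W$. The scaling operator $\lambda=\alpha(q)=\beta(q)$ is affiliated with the centers of $M$ and $\hM$. For a $\nu$-preserving one-parameter group $\gamma$ on $N$, we have
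\begin{gather*}
\tau_t\circ\alpha=\sigma_t^\Phi\circ\alpha=\alpha\circ\sigma^\nu_t,\qquad
\sigma_t^\Phi\circ\beta=\beta\circ\gamma_t,\qquad
\Gamma\circ\tau_t=(\sigma^\Phi_t*\sigma^{\Phi\circ R}_{-t})\circ\Gamma,\\
\sigma_t^{\Phi\circ R}=\Ad\delta^{it}\circ\sigma_t^\Phi,\qquad
\sigma^\Phi_s(\delta^{it})=\lambda^{ist}\delta^{it},\qquad
\Gamma(\delta^{it})=\delta^{it}\otimes\delta^{it},\\
R(\delta)=\delta^{-1},\qquad
P^{it}\Lambda(x)=\lambda^{t/2}\Lambda(\tau_t(x)),\qquad
\hJ J=\lambda^{i/4}J\hJ.
\end{gather*}

(F4) The vectors bounded for both $\alpha$ and $\hb$ are dense in $H$. For such vectors, we have $R\tau_{-i/2}(u(\xi,\eta))=u(\eta,\xi)^*$.

\smallskip
(F5) Let $x,y\in\gN_T\cap\gN_\Phi$. Then $\Lambda(x)\in\cE_{\hb}$, $\alpha(\Lambda(x)^*\Lambda(y))=T(x^*y)$, and, for $\beta$-bounded vectors $\zeta,\zeta'$,
\[(1\otimes JyJ)W^*\rho_{\Lambda(x)}=\Gamma(x)\rho_{J\Lambda(y)},\qquad
\Lambda(\lambda_\zeta^*\Gamma(x)\lambda_{\zeta'})=\lambda_\zeta^*W^*\rho_{\Lambda(x)}\zeta'.\]

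(F6) The dual $\widehat\gG$ has fundamental unitary $\sigma W^*\sigma$, where $\sigma$ is the flip. Duality exchanges $\beta$ with $\hb$ and $J$ with $\hJ$. We have $\widehat P=P$ and $\widehat\Delta^{it}=P^{it}J\delta^{it}J$. On a core, $\widehat\Lambda$ is given by $(\widehat\Lambda((\omega*id)(W))|\Lambda(x))=\omega(x^*)$.

\subsection{Definition (\cite{Ti})}
\label{pmu}
Let $B\subset N$ be a weakly dense \Cs-algebra. For $\ve=\alpha,\beta,\hb$, let $E_\ve\subset\cE_\ve$ be a full Hilbert module over $B$ (over $B^o$ if $\ve=\alpha$) with $[E_\ve H_\nu]=H$. Then $W$ is a {\it \Cs-pseudo-multiplicative unitary} for these data if $[\ve(B)E_{\ve'}]=E_{\ve'}$ whenever $\ve\ne\ve'$, and
\begin{equation}\label{four}
\begin{aligned}
W[\rho_{E_\alpha}E_\alpha]&=[\lambda_{E_\alpha}E_\alpha],&\qquad
W[\rho_{E_\alpha}E_{\hb}]&=[\rho_{E_{\hb}}E_{\hb}],\\
W[\lambda_{E_\beta}E_\beta]&=[\lambda_{E_\alpha}E_\beta],&
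W[\lambda_{E_\beta}E_{\hb}]&=[\rho_{E_{\hb}}E_\beta].
\end{aligned}
\end{equation}
Its {\it legs} are $A=[u(E_\alpha,E_{\hb})]$ and $\widehat A=[\lambda_{E_\alpha}^*W\lambda_{E_\beta}]$. (The hats are placed differently in \cite{Ti}.)

\subsection{Proposition}
\label{counter}
{\it Let $A_n(W)$ be the closed span of the $u(\xi,\eta)$, for all bounded vectors $\xi,\eta$. For the pair groupoid on $\mathbb N$, the algebra $\Gamma(A_n(W))$ is not contained in the multiplier algebra of $[A_n(W)\,{}_\beta{\otimes}_\alpha A_n(W)]$.}

\begin{proof}
Let $\nu$ be a probability measure of full support on $\mathbb N$, and take the Haar system $\delta_x\otimes\nu$. A vector $\xi$ is bounded when $\sup_x\|\xi(x,\cdot)\|_2<\infty$, and
\[u(\xi,\eta)(x,y)=\int\xi(y,z)\overline{\eta(x,z)}\,d\nu(z).\]
Taking $\xi=\eta=1$ shows that $A_n(W)$ is unital. Taking $\xi(x,z)=\eta(x,z)=\nu(x)^{-1/2}\delta_{x,z}$ shows that it contains the characteristic function $e$ of the diagonal. If the inclusion held, $\Gamma(e)(x,y,z)=\delta_{x,z}$ would be a uniform limit of finite sums $\sum f_i(x,y)g_i(y,z)$ with $f_i,g_i$ bounded. Fixing $y$, the set $\{\delta_x:x\in\mathbb N\}$ would be totally bounded in $\ell^\infty$, which is false.
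\end{proof}

Thus 5.7, 5.8(ii) and 6.4 of \cite{E2} do not hold as stated. Their proof applies Dini's theorem to increasing limits in $N$, and these need not be pointwise limits on the spectrum.

\section{A Lusin theorem for correspondences}
\label{lusin}
This chapter does not involve quantum groupoids. We state its result in \ref{thlusin}, construct one cut-off in \ref{cutoff}, and show in \ref{improve} what is gained by it. Three cut-offs give the theorem (\ref{endlusin}).

\subsection{Hypotheses}
\label{hyp}
Let $\theta$ be an action of $G$ on a von Neumann algebra $N$. Put $L=L^2(G)\otimes\ell^2$, with the regular representation of $G$ and a real orthonormal basis, and put $L_n=L^{\otimes n}$. A {\it matrix} is an element of $N\bar\otimes\mathcal L(L_m,L_n)$; it is a {\it column} if $m=0$. A vector $\zeta\in L_n$ is identified with the column $1\otimes\zeta$. The diagonal action on matrices is again denoted $\theta$.

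For each {\it letter} $\ws\in\{\wP,\wQ,\wR\}$, let $\pi_\ws:N\to N\bar\otimes\mathcal L(L)$ be a normal unital equivariant $*$-homomorphism, either linear or conjugate-linear. We apply it entrywise to matrices. For words, we put $\pi_{\ws\wt}=\pi_\ws\circ\pi_\wt$, the empty word giving the identity. A {\it coefficient} of $\pi_\wt$ is a map $x\mapsto\zeta^*\pi_\wt(x)\zeta$ on $N$, where $\zeta$ is a basis vector. It is positive and unital. Let $\sim$ be the congruence on words generated by commutativity and
\[\wP\wP\sim\wP,\qquad\wQ\wQ\sim\wQ,\qquad\wP\wR\sim\wQ\wR\sim\wR,\qquad\wR\wR\sim\wP\wQ.\]
Note that $\ws\ws\ws\sim\ws$.

A continuous $c\in N\bar\otimes\mathcal L(L)$ is {\it $\ws$-tame} if there are finitely many words $\wt_i$ and continuous columns $\xi_i$ such that
\[c^*\pi_\ws(x)c+c\,\pi_\ws(x)c^*\le\pi_\ws\Big(\sum_i\xi_i^*\pi_{\wt_i}(x)\xi_i\Big)\qquad(x\in N^+).\]
We assume:

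(H1) if $\ws\sim\wt$, then $\pi_\wt=\Ad v_{\ws,\wt}\circ\pi_\ws$ on $N$, for a continuous unitary matrix $v_{\ws,\wt}$;

(H2) for each letter $\ws$, the $\ws$-tame elements generate the von Neumann algebra $N\bar\otimes\mathcal L(L)$.

\subsection{Theorem}
\label{thlusin}
{\it Assume {\rm (H1)} and {\rm (H2)}. Let $F$ be a countable set of continuous elements of $N$. Let $\cZ$ be a countable set of equicontinuous sequences in $N^+$ which tend strongly to $0$. There is a separable, weakly dense, $\theta$-invariant \Cs-algebra $B\subset N$ of continuous elements such that:

(i) $[\pi_\ws(B)(B\otimes L)]=[B\otimes L]$ for each letter $\ws$;

(ii) $F\subset M(B)$;

(iii) each sequence of $\cZ$ lies in $M(B)$ and has a subsequence tending strictly to $0$.}

\subsection{Null sequences and multipliers}
\label{null}
Let $\kappa\in N^+$, and let $\ws$ be a word. A bounded sequence $(x_i)$ of matrices of the same size is {\it $\kappa$-null} if $\|x_i\zeta\kappa\|\to0$ for every vector $\zeta$. It is {\it $(\kappa,\ws)$-null} if $(\pi_\ws(x_i))$ is $\kappa$-null. This means that
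\begin{equation}\label{scalar}
\|\kappa\,\psi(|x_i\zeta|^2)\,\kappa\|\to0
\end{equation}
for every basis vector $\zeta$ and every coefficient $\psi$ of $\pi_\ws$. So implications between these notions need only be checked for sequences in $N$. Null sequences are stable under uniform limits and under left multiplication by bounded sequences.

A matrix $y$ is a {\it $(\kappa,\ws)$-multiplier} if right multiplication by $y$, and by $y^*$, preserves $(\kappa,\ws)$-null sequences. For the empty word, we say {\it $\kappa$-multiplier}. Multipliers are stable under sums, products, adjoints and norm limits. If $\pi_\ws(y)$ is a $\kappa$-multiplier, then $y$ is a $(\kappa,\ws)$-multiplier. If all the columns $y\zeta\kappa$ and $y^*\zeta\kappa$ belong to spaces $[\kappa N\otimes L_n]$, then $y$ is a $\kappa$-multiplier.

\subsection{Definitions}
\label{gauge}
A {\it system} $\cD$ consists of a norm-separable closed space of continuous matrices of each size. It must contain the identities and all vectors $\zeta$, and be stable under products, adjoints, $\theta$ and the $\pi_\ws$. We write $D=\cD\cap N$. Countably many continuous matrices generate a system.

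For each letter $\ws$, choose countably many $\ws$-tame elements generating $N\bar\otimes\mathcal L(L)$. Let $C_\ws$ be the unital \Cs-algebra generated by their translates. Let $\wt\sim\ws$, let $\zeta,\zeta'$ be basis vectors, and put $\xi=v_{\ws,\wt}^*\zeta'$. There is an equicontinuous sequence $c_n\in C_\ws$ tending $*$-strongly to $\xi\zeta^*$. Indeed, Cohen's factorization theorem gives $\xi\zeta^*=\int f(g)\theta_g(z)dg$ with $f\in L^1(G)$, and we apply Kaplansky's theorem to $z$. We add to $\cZ$ the countably many sequences
\begin{equation}\label{kap}
|c_n\zeta-\xi|^2+|c_n^*\xi-\zeta|^2 .
\end{equation}
We then fix a system $\cD_0$ containing $F$, the terms of the sequences of $\cZ$, the $v_{\ws,\wt}$, the chosen tame elements with their columns $\xi_i$, and a weakly dense subset of $N$.

A {\it gauge} is a continuous injective positive contraction $\kappa\in N$ such that:

(G1) $\theta_g(\kappa)\in\kappa N$ for all $g$;

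(G2) every $\kappa$-null sequence is $(\kappa,\ws)$-null, for all words $\ws$;

(G3) the $v_{\ws,\wt}$ are $\kappa$-multipliers;

(G4) every sequence of $\cZ$ has a $\kappa$-null subsequence.

\noindent For a gauge, the class of $(\kappa,\ws)$-null sequences is $\theta$-invariant, and it depends only on the class of $\ws$. A $(\kappa,\ws)$-null sequence is $(\kappa,\wt\ws)$-null by (G2), and therefore also $(\kappa,\ws\wt)$-null, for any word $\wt$.

Let $\cD\supset\cD_0$ be a system and $\Sigma$ a set of letters. The triple $(\cD,\kappa,\Sigma)$ is {\it admissible} in two cases: if $\kappa=1$ and $\Sigma=\emptyset$; or if $\kappa\in D$ is a gauge and $\cD$ consists of $(\kappa,\ws)$-multipliers for every $\ws\in\Sigma$. For such a triple, let $\cI\subset\ell^\infty(D)$ be the set of equicontinuous sequences $d$, tending $*$-strongly to $0$, such that $d$ and $d^*$ are $(\kappa,\ws)$-null for all $\ws\in\Sigma$.

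By the preceding remarks, $\cI$ is a $G$-\Cs-algebra. It is stable under multiplication by $D$, and under $d\mapsto\xi^*\pi_\wt(d)\xi$ for all words $\wt$ and all columns $\xi\in\cD$.

\subsection{Lemma}
\label{unit}
{\it The algebra $\cI$ has an approximate unit $(f_i)$ of positive contractions such that:

(i) $\|[f_i,x]\|\to0$ for $x\in D$, and $\|[\pi_\ws(f_i),c]\|\to0$ for every letter $\ws$ and $c\in C_\ws$;

(ii) $\|\theta_g(f_i)-f_i\|\to0$ uniformly on compact subsets of $G$;

(iii) $\|(\phi(f_i)-f_i)_+\|\to0$ for every coefficient $\phi$ of every $\pi_\wt$.}

\begin{proof}
Let $(e_i)$ be any approximate unit. Let $\mathcal J$ be the hereditary subalgebra of $\ell^\infty(N\bar\otimes\mathcal L(L))$ generated by $\pi_\ws(\cI)$. If $c$ is a translate of a chosen tame element and $d\in\cI^+$, then $c^*\pi_\ws(d)c$ and $c\pi_\ws(d)c^*$ belong to $\mathcal J$. Hence $C_\ws$ multiplies $\mathcal J$. Since $\pi_\ws(e_i)$ is an approximate unit of $\mathcal J$, the commutators $[\pi_\ws(e_i),c]$ tend weakly to $0$ in $\mathcal J$.

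In the same way, $[e_i,x]$ tends weakly to $0$ in $\cI$. For compact $K\subset G$, the function $g\mapsto\theta_g(e_i)-e_i$ is a difference of two approximate units of $C(K,\cI)$, so it tends weakly to $0$ there. Finally, $y_i=e_i-e_i^{1/2}\phi(e_i)e_i^{1/2}$ is positive, and
\[\phi(e_i)-e_i+y_i=\phi(e_i)-e_i^{1/2}\phi(e_i)e_i^{1/2}\]
tends weakly to $0$ in $\cI$. By the Hahn--Banach theorem, convex combinations make any finite number of these expressions simultaneously small in norm.
\end{proof}

\subsection{Proposition}
\label{cutoff}
{\it Let $(\cD,\kappa,\Sigma)$ be admissible. There are $h_j\in D^+$ whose sum $h$ is a positive self-adjoint operator affiliated with $N$, and such that, with
\[a_n=\sum_{j\le n}h_j,\qquad b_n=\sum_{j>n}h_j,\qquad k=(1+h)^{-1},\]
the following hold:

(i) $k$ is a gauge, and $\cD$ consists of $k$-multipliers;

(ii) $\|e^{-h}-e^{-a_n}e^{-b_n}\|\to0$;

(iii) if $\mu>0$ and $x_n=(\mu+b_n)^{-1}$, then $\|[\pi_\ws(x_n),c]\|\to0$ for $c\in C_\ws$, and $\|(\phi(x_n)-x_n)_-\|\to0$ for every coefficient $\phi$;

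(iv) $(1-e^{-b_n})$ is $(k,\ws)$-null for $\ws\in\Sigma$.}

\begin{proof}
We first list countably many elements of $\cI^+$. Let $(u_n)$ denote an equicontinuous approximate unit of the compact operators on $L_m$. The list contains the sequences $|(1-u_n)y\zeta|^2$, for $y$ in a countable dense subset of $\cD$ and $\zeta$ a basis vector. These belong to $\cI$, because $(1-u_n)$ is $(\kappa,\ws)$-null and $y$ is a $(\kappa,\ws)$-multiplier for $\ws\in\Sigma$. In the first case of admissibility, the list also contains $\cZ$. In the second case, it contains $(1-w_n)$, where $(w_n)$ is an equicontinuous approximate unit of $D\cap[\kappa N\kappa]$. Enumerate the list as $d^{(1)},d^{(2)},\dots$, repeating each element infinitely often.

Fix a faithful normal state $\omega$, dense sequences in $D$ and in the $C_\ws$, and an enumeration of all coefficients. At step $j$, choose $f=(f_n)\in\cI$ from the approximate unit of \ref{unit}, then a large index $n_j>n_{j-1}$, and put $h_j=jf_{n_j}$. The choice of $f$ makes the norms of
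\begin{gather*}
d^{(j)}_{n_j}(1-f_{n_j}),\qquad [h_j,a_i]\ \ (i<j),\qquad \theta_g(h_j)-h_j\ \ (|g|\le j),\\
[h_j,x],\qquad[\pi_\ws(h_j),c],\qquad(\phi(h_j)-h_j)_+
\end{gather*}
at most $2^{-j}$, for the first $j$ elements $x$, $c$, $\phi$. The choice of $n_j$ gives $\omega(h_j)\le2^{-j}$, and $\|\kappa\psi(h_j)\kappa\|\le2^{-j}$ for the first $j$ coefficients $\psi$ of each $\pi_\ws$ with $\ws\in\Sigma$.

Since $\sum\omega(h_j)<\infty$, the sum $h$ is densely defined, and $(1+a_n)^{-1}$ decreases to $k$. We have $\|f_{n_j}k\|^2\le\|kh_jk\|/j\le1/j$. So every listed sequence has a $k$-null subsequence. In particular $k\in[\kappa N]$. Hence $\kappa$-null sequences are $k$-null, and (G4) holds for $k$ in both cases.

The resolvent identity gives
\[[k,x]=k\Big(\sum_j[x,h_j]\Big)k,\qquad
\theta_g(k)-k=k\Big(\sum_j(h_j-\theta_g(h_j))\Big)\theta_g(k)\]
for $x$ in the dense sequence of $D$. Both series converge in norm, the second one locally uniformly in $g$. Thus $k$ is continuous, (G1) holds, and $Dk\subset[kN]$. For $y$ in the dense subset of $\cD$, the column $y\zeta k$ is a norm limit of columns $u_ny\zeta k\in[Dk\otimes L_m]$. So $\cD$ consists of $k$-multipliers, which includes (G3).

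Let $\phi=\zeta^*\pi_\wt(\cdot)\zeta$ be a coefficient. We have $\phi(a_n)\le a_n+C$ with $C$ independent of $n$. So the columns $\pi_\wt(1+a_n)^{1/2}\zeta k^{1/2}$ are bounded, and a weak cluster point $\eta$ satisfies $\zeta k^{1/2}=\pi_\wt(k^{1/2})\eta$. Therefore $\|\pi_\wt(x)\zeta k^{1/2}\|\le\|xk^{1/2}\|\|\eta\|$ for $x\in N$. This gives (G2), and (i) is proved.

For bounded positive $a,b$, we have $\|e^{-a-b}-e^{-a}e^{-b}\|\le\|[a,b]\|$. Applying this to $a_n$ and to the partial sums of $b_n$ gives (ii). The first part of (iii) follows from the resolvent identity. For the second part, apply $\phi(z^{-1})\ge\phi(z)^{-1}$ to the partial sums; for large $n$, we get $\phi(x_n)\ge(\mu+2^{-n}+b_n)^{-1}$. Finally, (iv) follows from $(1-e^{-b_n})^2\le b_n$, from \eqref{scalar}, and from $k\in[\kappa N]$.
\end{proof}

\subsection{Lemma}
\label{onestep}
{\it In the situation of \ref{cutoff}, let $\ws$ be a letter and $\wt$ a word such that $\ws\wt\wt\sim\ws$. Then the sequence $\pi_\wt(e^{-b_n})-e^{-b_n}\otimes1$ is $(k,\ws)$-null.}

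\begin{proof}
Let $\psi=\zeta^*\pi_\ws(\cdot)\zeta$ and $\phi=\eta^*\pi_\wt(\cdot)\eta$ be coefficients, and put $\xi=v_{\ws,\ws\wt\wt}^*(\zeta\otimes\eta\otimes\eta)$. Then $\psi\phi^2(x)=\xi^*\pi_\ws(x)\xi$. So, for $c\in C_\ws$,
\[\psi(\phi^2(x)-x)=\xi^*\pi_\ws(x)(\xi-c\zeta)+\xi^*[\pi_\ws(x),c]\zeta+(c^*\xi-\zeta)^*\pi_\ws(x)\zeta.\]
Take $x=x_n=(\mu+b_n)^{-1}$, and multiply by $k$ on both sides. By (G4) applied to \eqref{kap}, a suitable $c$ makes the first and last terms small, uniformly in $n$. For this $c$, the middle term tends to $0$. Hence $\|k\psi(\phi^2(x_n)-x_n)k\|\to0$.

Put $y_n=\phi(x_n)-x_n$. Then $\phi^2(x_n)-x_n=y_n+\phi(y_n)$, and the negative part of $y_n$ tends to $0$ in norm. It follows that $\|k\psi(|y_n|)k\|\to0$. As $\psi$ is arbitrary, $(y_n)$ is $(k,\ws)$-null.

The functions $(\mu+\cdot)^{-1}$ are total in $C_0(\mathbb R^+)$. So $\phi(f(b_n))-f(b_n)$ is $(k,\ws)$-null for every real $f\in C_0(\mathbb R^+)$. For $z=e^{-b_n}$, we have
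\[|\pi_\wt(z)\eta-\eta z|^2=(\phi(z^2)-z^2)-z(\phi(z)-z)-\big(z(\phi(z)-z)\big)^*.\]
Each of the three terms tends to $0$ in norm after applying $k\psi(\cdot)k$. We conclude by \eqref{scalar}.
\end{proof}

\subsection{Proposition}
\label{improve}
{\it In the situation of \ref{cutoff}, let $\ws$ be a letter or the empty word. Suppose that, for every word $\wt$, either $\ws\wt\wt\sim\ws$, or $\ws\wt$ is equivalent to a word containing a letter of $\Sigma$. Then the system generated by $\cD$ and $k$ consists of $(k,\ws)$-multipliers.}

\begin{proof}
For each word $\wt$, the sequence $\pi_\wt(e^{-b_n})-z_n\otimes1$ is $(k,\ws)$-null for a suitable $z_n$. In the first case we take $z_n=e^{-b_n}$ and use \ref{onestep}; if $\ws$ is empty, so is $\wt$, and there is nothing to prove. In the second case we take $z_n=1$ and use \ref{cutoff}(iv). Put
\[y_\wt=\pi_\wt(e^{-h}),\qquad y_{\wt,n}=\pi_\wt(e^{-a_n})(z_n\otimes1).\]
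By \ref{cutoff}(ii), the sequence $(y_\wt-y_{\wt,n})_n$ is $(k,\ws)$-null. Each $y_{\wt,n}$ is a $k$-multiplier, since $\pi_\wt(e^{-a_n})\in\cD$ and $e^{-b_n}\le(1+\|a_n\|)k$.

We claim that $y_\wt$ is a $(k,\ws)$-multiplier. Let $(x_i)$ be $(k,\ws)$-null, and write
\[\pi_\ws(x_iy_\wt)=\pi_\ws(x_i)\,y_{\ws\wt,n}+\pi_\ws(x_i)(y_{\ws\wt}-y_{\ws\wt,n}).\]
For fixed $n$, the first term is $k$-null, hence $(k,\ws)$-null by (G2). For each seminorm $x\mapsto\|\pi_\ws(x)\zeta k\|$, the second term tends to $0$ with $n$, uniformly in $i$. So $(x_iy_\wt)$ is $(k,\ws\ws)$-null, and therefore $(k,\ws\ws\ws)$-null. Since $\ws\ws\ws\sim\ws$, the claim follows.

Now consider the matrices $y$ such that $\pi_\wt(y)$ is a $(k,\ws)$-multiplier for every word $\wt$. This class is stable under all the operations defining a system. It contains $\cD$, by \ref{cutoff}(i). It contains $e^{-h}$, by the claim, and so it contains $k$.
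\end{proof}

\subsection{Proof of Theorem \ref{thlusin}}
\label{endlusin}
We apply \ref{cutoff} and \ref{improve} three times. At each step, $\cD_i$ is the system generated by $\cD_{i-1}$ and the new gauge $k_i$.

Start with $(\cD_0,1,\emptyset)$. Since $\wR\wt\wt\sim\wR$ for every word $\wt$, the triple $(\cD_1,k_1,\{\wR\})$ is admissible.

Next, if $\wt$ is a power of $\wP$, then $\wP\wt\wt\sim\wP$; otherwise $\wP\wt$ is equivalent to $\wR$ or $\wR\wR$. The same holds for $\wQ$. So $(\cD_2,k_2,\{\wP,\wQ\})$ is admissible.

Finally, every non-empty word is equivalent to a word containing $\wP$ or $\wQ$. So \ref{improve} applies with $\ws$ empty, and $\cD=\cD_3$ consists of $k$-multipliers, where $k=k_3$.

Put $B=[kDk]=D\cap[kNk]$. It is separable, $\theta$-invariant, and weakly dense because $k$ is injective. The sequence $1-k^{1/n}\otimes u_n$ is $k$-null. Hence, for $y\in\cD$,
\[y\zeta k=\lim_n(k^{1/n}\otimes u_n)y\zeta k\in[B\otimes L_m].\]
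So $B$ is an ideal of $D$, and $\pi_\ws(B)$ preserves $[B\otimes L]$. It acts non-degenerately there, since $\pi_\ws(k^{1/n})\zeta k\to\zeta k$ by (G2). This gives (i) and (ii), and (iii) follows from (G4). \qed

\section{The three correspondences of a measured quantum groupoid}
\label{three}
We return to a measured quantum groupoid $\gG$. We construct the action $\theta$ (\ref{U}) and the maps $\pi_\ws$ (\ref{defpi}). Hypothesis (H1) comes from the intertwining relations of $W$ (\ref{H1}), and (H2) comes from the antipode (\ref{H2}).

\subsection{Lemma}
\label{U}
{\it The formula $U_{(s,t)}=P^{is}\delta^{it}J\delta^{it}J$ defines a unitary representation of $G$ which commutes with $J,\hJ,\Delta,\widehat\Delta,\lambda$. On each corner it induces the $\nu$-preserving action $\theta_{(s,t)}=\sigma^\nu_{s-t}\circ\gamma_{-t}$, and $U_g\otimes U_g$ commutes with $W$. For a linear form $l$ on $G$, we have
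\[U_g\Lambda(x)=\lambda^{l(g)}\Lambda(U_gxU_g^*),\qquad U_g\widehat\Lambda(y)=\lambda^{-l(g)}\widehat\Lambda(U_gyU_g^*).\]}

\begin{proof}
The commutations, and the formula for $\Lambda$, follow from (F3) and (F6); note that $\hJ\delta^{it}\hJ=R(\delta^{-it})=\delta^{it}$. Since $\sigma_t^{\Phi\circ R}=R\sigma^\Phi_{-t}R$, the automorphism $\Ad\delta^{it}$ induces $\gamma_{-t}\sigma_{-t}^\nu$ on $\alpha$. So $U$ induces $\theta$ on $\alpha$, and then on all corners by (F1).

Put $\delta'_t=J\delta^{it}J\in M'$. We have
\begin{gather*}
W(\delta^{it}\otimes\delta^{it})=(1\otimes\delta^{it})W,\qquad
W(1\otimes\delta'_t)=(\delta^{it}\otimes\delta'_t)W,\\
W(\delta_t'\otimes1)=(\delta'_t\otimes1)W,
\end{gather*}
the second relation being the conjugate of the first by $\hJ\otimes J$. Together they show that $U_{(0,t)}\otimes U_{(0,t)}$ commutes with $W$. The formula for $\widehat\Lambda$ then follows from (F6).
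\end{proof}

These properties of $U$ are symmetric in $\gG$ and $\widehat\gG$, and we use the same $U$ for both.

\subsection{Definitions}
\label{defpi}
Let $V$ be the canonical implementation of $\theta$ on $H_\nu$. If $(K,\ve,U)$ is a covariant left or right $N$-module, $G$ acts on $\cE_\ve$ by $\xi\mapsto U_g\xi V_g^*$. A {\it generating space} is a norm-separable invariant subspace $\cS\subset\cE_\ve$ of continuous elements, such that $[\cS H_\nu]=K$. An approximate unit of the \Cs-algebra generated by $\cS\cS^*$ shows that every element of $\cE_\ve$ is a bounded strong limit of elements of $\cS\cdot N$.

We shall use the following form of Fell absorption. Two faithful normal covariant representations of a von Neumann algebra become equivariantly unitarily equivalent after tensoring with $L$. Indeed, each becomes the regular covariant representation induced from a faithful normal representation of infinite multiplicity.

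In particular, there is an equivariant unitary $\iota:H\otimes L\to H_\nu\otimes L$ carrying $\hb(n)\otimes1$ to $n^o\otimes1$. We put
\[\pi_\wP(n)=\iota(\ha(n)\otimes1)\iota^*,\qquad\pi_\wQ(n)=\iota(\alpha(n)\otimes1)\iota^*,\qquad\pi_\wR(n)=\iota(\beta(n^*)\otimes1)\iota^*.\]

\subsection{Proposition}
\label{H1}
{\it These maps satisfy {\rm (H1)}.}

\begin{proof}
Regard an anti-representation $\ve$ as the conjugate-linear homomorphism $n\mapsto\ve(n^*)$. A {\it pair} is a Hilbert space with two commuting normal unital $*$-homomorphisms $(\ve,\ve')$ of $N$, each linear or conjugate-linear. Passing to the conjugate Hilbert space if necessary, we can make $\ve'$ conjugate-linear. Two pairs are {\it similar} if they are quasi-equivalent after this normalization.

The product of two pairs is their relative tensor product over the two middle maps; we first conjugate one factor, if necessary, so that these maps have opposite types. The product respects similarity, and exchanging the two maps of each pair reverses products. The pair $(\pi_{\ws\wt},\,\cdot^o\otimes1)$ is the product of the pairs given by $\wt$ and $\ws$.

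By (F1), $J$ and $\hJ$ permute the corners, and the twelve ordered pairs of distinct corners fall into three orbits of similar pairs. They correspond to the three letters, the order within each pair being irrelevant:
\[\wP:\ \{\alpha,\beta\},\{\ha,\hb\};\qquad\wQ:\ \{\alpha,\hb\},\{\beta,\ha\};\qquad\wR:\ \{\beta,\hb\},\{\alpha,\ha\}.\]
On a relative tensor product, two corners acting on the same leg form a pair similar to the corresponding pair on $H$, because the corners are faithful. So (F2) gives the following similarities.
\[\begin{array}{c|c|c}
\text{on }H\,{}_\beta{\otimes}_\alpha H&\text{on }H\,{}_\alpha{\otimes}_{\hb}H&\text{relation}\\ \hline
(\alpha_1,\beta_2)&(\alpha_2,\beta_2)&\wP\wP\sim\wP\\
(\hb_1,\alpha_1)&(\hb_1,\alpha_2)&\wQ\sim\wQ\wQ\\
(\alpha_1,\hb_2)&(\alpha_2,\beta_1)&\wP\wQ\sim\wQ\wP\\
(\hb_1,\hb_2)&(\hb_1,\beta_1)&\wR\wQ\sim\wR\\
(\alpha_1,\ha_2)&(\alpha_2,\ha_2)&\wP\wR\sim\wR\\
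(\hb_1,\ha_2)&(\hb_1,\ha_2)&\wR\wR\sim\wQ\wP
\end{array}\]
Reversing the products gives $\wQ\wR\sim\wR\sim\wR\wP$. Thus equivalent words give quasi-equivalent pairs. Since $L\otimes L\cong L$, each $\pi_\wt$ with $\wt$ non-empty is equivariantly equivalent to $\pi_\wt\otimes1_L$. Fell absorption, applied to the von Neumann algebra generated by the pair, now gives invariant unitaries $v_{\ws,\wt}$.
\end{proof}

\subsection{Lemma}
\label{S1}
{\it There is a subspace $\cS_1\subset H$ which is a generating space for both $\alpha$ and $\hb$, and such that the set $u(\cS_1,\cS_1)$ is self-adjoint.}

\begin{proof}
The formula below is that of (\cite{E2}, 4.1). Take a countable dense $J$-invariant set of vectors $\xi$ as in (F4). Let $\cS_1$ be spanned by the vectors
\[\int_Ge^{-m(g_1-z_1)^2-m(g_2-z_2)^2}U_g\xi\,dg\qquad(m\ge1,\ z\in\mathbb C^2).\]
It is a generating space for both corners, and it is stable under $J$ and under all complex powers of $P$. For $\xi,\eta\in\cS_1$, the function $\tau_t(u(\xi,\eta))=u(P^{it}\xi,P^{it}\eta)$ extends to an entire function. So (F4) gives $u(\eta,\xi)^*=u(JP^{-1/2}\eta,JP^{1/2}\xi)$.
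\end{proof}

\subsection{Proposition}
\label{H2}
{\it The maps $\pi_\ws$ satisfy {\rm (H2)}.}

\begin{proof}
Call a continuous $c\in\mathcal L(H)$ tame for a corner $\ve$ if $c^*\ve(n)c+c\ve(n)c^*\le\ve(\phi(n))$ for $n\ge0$, where $\phi=\sum\xi_i^*\pi_{\wt_i}(\cdot)\xi_i$ is as in \ref{hyp}. For continuous $\eta\in\cE_{\hb}$, the maps $n\mapsto\eta^*\alpha(n)\eta$ and $n\mapsto\eta^*\ha(n)\eta$ have this form, with the column $\iota(\eta\otimes\zeta)$ for a unit vector $\zeta$. A continuous operator commuting with $\ve(N)$ is tame for $\ve$, and so is a continuous element of $\ve(N)$.

Let $c=u(\xi,\eta)$ with $\xi,\eta\in\cS_1$. By (F2), for $n\ge0$,
\[c\,\alpha(n)c^*=\rho_\eta^*(1\otimes\alpha(n)^{1/2})W\rho_\xi\rho_\xi^*W^*(1\otimes\alpha(n)^{1/2})\rho_\eta\le\|\rho_\xi\|^2\alpha(\eta^*\alpha(n)\eta).\]
By \ref{S1}, a similar inequality holds for $c^*$, so $c$ is tame for $\alpha$. By \eqref{slices}, these elements generate $M$ together with $\alpha(N)$ and $\beta(N)$. Thus $M$ is generated by elements tame for $\alpha$.

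The same holds for $\hM$, by duality. The maps which occur there are $\eta^*\alpha(\cdot)\eta$ with $\eta\in\cE_\beta$, and these equal $(J\hJ\eta)^*\ha(\cdot)(J\hJ\eta)$.

Conjugating by $J$ and $\hJ$, we find that each of $M,M',\hM,\hM'$ is generated by tame elements for each of the two corners it contains. It commutes with the two other corners. By (F1), $\hb(N)'=M\vee\hM'$. So, for each of $\ve=\ha,\alpha,\beta$, the algebra $\hb(N)'$ is generated by elements tame for $\ve$. Add the compact operators on $L$, and conjugate by $\iota$.
\end{proof}

\section{Separable models}
\label{models}
We now choose $B$ (\ref{defmodel}) and obtain the \Cs-pseudo-multiplicative unitary (\ref{proppmu}). We then restrict the coproduct and the automorphism groups (\ref{legs}), and the weights (\ref{weights}). The results are collected in \ref{main}.

\subsection{Lemma}
\label{compare}
{\it Given countably many generating spaces, the algebra $B$ of \ref{thlusin} can be chosen so that any two of them, $\cS$ and $\cS'$, which lie in the same module satisfy:

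{\rm (M1)} $\cS^*\cS'$ is contained in $M(B)$ (in $M(B^o)$ for a left module), and $\cS\cdot B=\cS'\cdot B$.}

\begin{proof}
By conjugation, it suffices to treat right modules. Put in $F$ a countable dense subset of each $\cS^*\cS'$, allowing $\cS=\cS'$. Let $(v_n)$ be an equicontinuous approximate unit of the \Cs-algebra generated by $\cS\cS^*$; it tends strongly to $1$. Put in $\cZ$ the sequences $|(1-v_n)\xi|^2$, for $\xi$ in a countable dense subset of $\cS'$. For $b\in B$, the elements $v_n\xi b$ belong to $\cS\cdot B$, and a subsequence tends to $\xi b$ in norm.
\end{proof}

\subsection{Definition}
\label{defmodel}
Let $\cS_0\subset\cE_{\hb}$ be spanned by the operators $(1\otimes\zeta)^*\iota^*(1\otimes\zeta')$, for $\zeta,\zeta'\in L$. It is a generating space, and $[\cS_0^*H]=H_\nu$. Given $B$, put
\[E_{\hb}=\cS_0\cdot B,\qquad E_\alpha=JE_{\hb},\qquad E_\beta=\hJ E_\alpha,\qquad E_{\ha}=JE_\beta.\]
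Then $E_\ve=\cS_\ve\cdot B$, where $\cS_\ve$ is obtained from $\cS_0$ in the same way.

Only countably many generating spaces are named in the rest of the paper, and {\it none of them depends on $B$}. We list all of them, with their analogues for $\widehat\gG$ and their images under $J$ and $\hJ$. A {\it model} is a separable, weakly dense, $\theta$-invariant \Cs-algebra $B\subset N$ of continuous elements which satisfies (M1) for this list, and

(M2) $[\ve(B)E_{\hb}]=E_{\hb}$ for $\ve=\alpha,\beta,\ha$.

\subsection{Proposition}
\label{proppmu}
{\it Models exist. For every model, $W$ is a \Cs-pseudo-multiplicative unitary with respect to $E_\alpha,E_\beta,E_{\hb}$.}

\begin{proof}
By \ref{H1} and \ref{H2}, we can choose $B$ as in \ref{compare}. Both $\iota(\cS_0\otimes L)$ and $1\otimes L$ are generating spaces, so $\iota[E_{\hb}\otimes L]=[B\otimes L]$. Hence (M2) follows from \ref{thlusin}(i).

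Now let $B$ be any model. Comparing the span of $\cS_0^*\cS_0$ with $\mathbb C1$, in the module $H_\nu$, shows that $E_{\hb}$ is full. Comparing $\cS_0$ with $\hJ J\hJ J\cS_0$ shows that $J$ and $\hJ$ permute the four modules $E_\ve$. So (M2) gives $[\ve(B)E_{\ve'}]=E_{\ve'}$ for all distinct corners.

Since $\rho_{\xi b^o}=\rho_\xi\beta(b)$, it follows that $[\rho_{E_\alpha}E_\alpha]=(\rho_{\cS_\alpha}\cS_\alpha)\cdot B$. In the same way, $[\lambda_{E_\alpha}E_\alpha]=(\lambda_{\cS_\alpha}\cS_\alpha)\cdot B$. By \ref{U}, the sets $W\rho_{\cS_\alpha}\cS_\alpha$ and $\lambda_{\cS_\alpha}\cS_\alpha$ span generating spaces of the module $(H\,{}_\alpha{\otimes}_{\hb}H,\alpha_2)$. So (M1) gives the first relation of \eqref{four}. The three others are obtained in the same way, from the actions $\hb_1$, $\beta_2$ and $\beta_1$.
\end{proof}

\subsection{Proposition}
\label{legs}
{\it Let $B$ be a model, and $A=[u(E_\alpha,E_{\hb})]$.

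(i) $A$ is a separable weakly dense \Cs-subalgebra of $M$. We have $[\alpha(B)A]=[\beta(B)A]=A$ and $[AE_{\hb}]=E_{\hb}$.

(ii) $[\Gamma(A)\rho_{E_\alpha}]=[\rho_{E_\alpha}A]$ and $[\Gamma(A)\lambda_{E_\beta}]=[\lambda_{E_\beta}A]$.

(iii) $A$ is invariant under $R$, $\tau$, $\sigma^\Phi$, $\sigma^{\Phi\circ R}$, and these three groups are norm continuous on $A$.}

\begin{proof}
(i) By \eqref{slices}, $A$ is weakly dense in $M$, and $\alpha(B)$ and $\beta(B)$ act non-degenerately on it from both sides. Hence
\[A=[\alpha(B)\beta(B)\,u(\cS_1,\cS_1)\,\alpha(B)\beta(B)],\]
which is self-adjoint by \ref{S1}.

The computations with the pentagonal relation are those of \cite{BS} and \cite{Ti}. The product $u(\xi,\eta)u(\xi',\eta')$ is the slice of $W_{12}W_{13}=W_{23}W_{12}W_{23}^*$ along $\lambda_\xi\xi'$ and $\rho_{\eta'}\eta$. By the first line of \eqref{four}, $[AA]$ is therefore spanned by the slices of $W_{12}$ along $\rho_{E_\alpha}E_\alpha$ and $\rho_{E_\alpha}E_{\hb}$. This gives $[AA]=[u(\beta(B)E_\alpha,E_{\hb})]=A$. Also, $[AE_{\hb}]=[\rho_{E_{\hb}}^*\rho_{E_{\hb}}E_{\hb}]=E_{\hb}$.

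(ii) We have
\begin{equation}\label{cop}
\Gamma(u(\xi,\eta))=\rho_\eta^*W_{13}W_{23}\rho_\xi.
\end{equation}
Let $\zeta\in E_\alpha$. If $W\rho_\xi\zeta$ is approximated by $\sum\lambda_{\zeta_i}\xi_i$, then $\Gamma(u(\xi,\eta))\rho_\zeta$ is approximated by $\sum\rho_{\zeta_i}u(\xi_i,\eta)$. So the first relation of \eqref{four} gives the first equality. Let now $\zeta\in E_\beta$. If $W^*\rho_\eta\zeta$ is approximated by $\sum\lambda_{\zeta_i}\eta_i$, then $\lambda_\zeta^*\Gamma(u(\xi,\eta))$ is approximated by $\sum u(\xi,\eta_i)\lambda_{\zeta_i}^*$. So the last relation of \eqref{four} gives $[\lambda^*_{E_\beta}\Gamma(A)]=[A\lambda_{E_\beta}^*]$, and we take adjoints.

(iii) The statements on $R$ and $\tau$ follow from (F2) and \ref{U}. The group $Z_t=\hJ\Delta^{it}\hJ$ implements $\sigma^{\Phi\circ R}_{-t}$ and commutes with $U$. On $\alpha$, it induces $\gamma_t=\theta_{tg}$, where $g=(-1,-1)$. Hence $Z'_t=Z_tU_{tg}^*$ commutes with $\alpha$, and the operators $(\int f(t)Z_t'dt)\xi$, for $f\in L^1(\mathbb R)$ and $\xi\in\cS_\alpha$, span a generating space. By (M1), $\xi\mapsto\xi_t=Z_t\xi V_{tg}^*$ is then a norm continuous group on $E_\alpha$. Now $A=[\rho_{E_\alpha}^*\Gamma(A)\rho_{E_\alpha}]$ by (ii), and (F3) gives
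\[\sigma_t^\Phi(\rho_\eta^*\Gamma(a)\rho_\xi)=\rho_{\eta_t}^*\Gamma(\tau_t(a))\rho_{\xi_t}.\]
This proves the statement for $\sigma^\Phi$. Conjugating by $R$ gives it for $\sigma^{\Phi\circ R}$.
\end{proof}

\subsection{Proposition}
\label{weights}
{\it Let $B$ be a model. Then $B\cap\gN_\nu$ is dense in $B$. The left ideal
\[\mathfrak a=\{a\in A\cap\gN_T\cap\gN_\Phi:\ \Lambda(a)\in E_{\hb}\}\]
is dense in $A$, and $\Lambda(\mathfrak a)$ is dense in $E_{\hb}$. Moreover, $[W\rho_{E_\alpha}A]=[\rho_{E_{\hb}}A]$.}

\begin{proof}
Since $\theta$ preserves $\nu$, smoothing gives a generating space $\cS\subset\gN_\nu^*$ of the right module $H_\nu$. By (M1), $B=[B\cS^*]$, which is the first statement.

Let $\mathfrak n_0$ be the set of $x$ such that $x$ and $R(x)$ belong to $\gN_T\cap\gN_\Phi$, and $x=x1_{[1/m,m]}(\lambda)$ for some $m$. It contains $R(x_1)x_21_{[1/m,m]}(\lambda)$ for all $x_1,x_2\in\gN_T\cap\gN_\Phi$. So it has a countable $R$-invariant subset $X$, weakly dense in $M$, such that $\Lambda(X)$ is dense in $H$. Write $X^\natural$ for the span of the elements
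\[\lambda^c\int_Gf(g)U_gxU_g^*\,dg\qquad(x\in X,\ c\in\mathbb R,\ f\in C_c(G)).\]
By \ref{U}, $\mathfrak n=X^\natural$ is an $R$-invariant subspace of $\mathfrak n_0$, and $\Lambda(\mathfrak n)$ and $\Lambda(\mathfrak n^*\mathfrak n)$ span generating spaces.

For $x,y_1,y_2\in\mathfrak n$, put $\zeta_i=\hJ J\Lambda(y_i)$. By the first formula of (F5), and since $R$ reverses the coproduct,
\[a:=R\big(u(J\Lambda(y_1^*y_2),\Lambda(R(x)))\big)^*=\lambda_{\zeta_1}^*\Gamma(x)\lambda_{\zeta_2}.\]
Let $\mathfrak b$ be the span of these elements. By (M1) and \eqref{slices}, $A=R(A)^*=[\beta(B)\mathfrak b\,\alpha(B)]$. Left invariance gives
\[T(a^*a)\le\|\lambda_{\zeta_1}\|^2\,\lambda_{\zeta_2}^*(T(x^*x)\otimes1)\lambda_{\zeta_2},\]
so $\mathfrak b\subset\gN_T$. By the second formula of (F5), $\mathfrak b\subset\gN_\Phi$, and $\Lambda(\mathfrak b)$ is dense in $H$ because $W^*$ is onto.

The space $\mathfrak b$ is stable under $\Ad U$ and the powers of $\lambda$. Each of its elements is continuous and is supported by some $1_{[1/m,m]}(\lambda)$. Let $\mathfrak c=Y^\natural$, where $Y\subset\mathfrak b$ is countable and norm dense, and $\Lambda(Y)$ is dense in $H$. Then $[\mathfrak c]=[\mathfrak b]$, and $\Lambda(\mathfrak c)$ is a generating space. For $c\in\mathfrak c$, $b\in B$ and $b'\in B\cap\gN_\nu$, we have
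\[\Lambda(\beta(b)c\,\alpha(b'))=\beta(b)\Lambda(c)b'\quad\text{in }\cE_{\hb}.\]
By (M1) and (M2), these elements are total in $E_{\hb}$. The elements $\beta(b)c\,\alpha(b')$ are total in $A$. This proves the two statements on $\mathfrak a$.

Applying (F5) to $x,y\in\mathfrak a$, we get
\[[(1\otimes JAJ)W^*\rho_{E_{\hb}}]=[\Gamma(A)\rho_{E_\alpha}]=[\rho_{E_\alpha}A].\]
Conjugation by $\hJ\otimes J$ turns this into $[(1\otimes A)W\rho_{E_\alpha}]=[\rho_{E_{\hb}}A]$. The left-hand side equals $[W\Gamma(A)\rho_{E_\alpha}]=[W\rho_{E_\alpha}A]$.
\end{proof}

For $N=\mathbb C$, the last identity is Woronowicz's theorem that $W$ is a multiplier of the tensor product of $A$ with the compact operators \cite{W}.

\subsection{Theorem}
\label{main}
{\it Let $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ be any measured quantum groupoid such that $M$ has separable predual. There are a separable weakly dense \Cs-algebra $B\subset N$ and separable Hilbert modules $E_\alpha,E_\beta,E_{\hb}$ with the following properties.

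(i) $\sigma^\nu$ and $\gamma$ restrict to norm continuous groups on $B$, and $\nu$ restricts to a densely defined KMS weight.

(ii) $W$ is a \Cs-pseudo-multiplicative unitary for these data.

(iii) Its leg $A$ is a separable weakly dense \Cs-subalgebra of $M$, and $\alpha$ and $\beta$ map $B$ non-degenerately into $M(A)$.

(iv) We have
\[[\Gamma(A)\rho_{E_\alpha}]=[\rho_{E_\alpha}A],\qquad[\Gamma(A)\lambda_{E_\beta}]=[\lambda_{E_\beta}A],\qquad[W\rho_{E_\alpha}A]=[\rho_{E_{\hb}}A].\]
In particular, $\Gamma$ maps $A$ into Timmermann's fiber product of $A$ with itself.

(v) $R(A)=A$, and $\tau$, $\sigma^\Phi$, $\sigma^{\Phi\circ R}$ restrict to norm continuous groups on $A$.

(vi) $\Phi$ and $\Phi\circ R$ restrict to faithful densely defined KMS weights on $A$. For a dense left ideal $\mathfrak a$ of $A$, we have $[T(\mathfrak a^*\mathfrak a)]=\alpha(B)$, and $E_{\hb}$ is the completion of $\mathfrak a$ for the inner product $\alpha^{-1}T(a^*b)$. Conjugation by $R$ gives the corresponding statement for $RTR$.

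(vii) Statements (iii) to (vi) also hold for $\widehat\gG$ and the leg $\widehat A$, with the same algebra $B$ and the same modules.}

\begin{proof}
Take any model. Statements (i) to (vi) follow from \ref{proppmu}, \ref{legs} and \ref{weights}. The proofs of \ref{legs} and \ref{weights} use only those properties of $U$ and of the $E_\ve$ which are symmetric under duality, with one exception: we used that $Z_t$ acts on $\alpha$ through a one-parameter subgroup of $\theta$. For the dual, $Z_t$ becomes $J\widehat\Delta^{it}J=P^{it}\delta^{it}$, which induces $\gamma_{-t}$. This gives (vii).
\end{proof}

\section{Measured quantum groupoids with a central basis}
\label{central}
In this chapter, $\alpha(N)\subset Z(M)$. Then $\hb=\alpha$, $\ha=\beta$, and $\theta$ is trivial on $N$. Comparing $\cS_0$ with $J\cS_0$, we get $E_\alpha=E_{\hb}$ for every model; we call this module $E$. We write $A\otimes_NA$ for the closed span of the operators $a\otimes a'$ on $H\,{}_\beta{\otimes}_\alpha H$, for $a,a'\in A$. We first prove the cancellation property (\ref{cancel}). One further cut-off (\ref{refine}) then makes $A$ a continuous field (\ref{thcentral}).

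\subsection{Proposition}
\label{cancel}
{\it For every model, $[\Gamma(A)(1\otimes A)]=[\Gamma(A)(A\otimes1)]=A\otimes_NA$.}

\begin{proof}
By \eqref{cop} and \ref{main}(iv),
\[[\Gamma(A)(1\otimes A)]=[\rho_E^*W_{13}(1\otimes W\rho_EA)]=[\rho_E^*W_{13}(1\otimes\rho_EA)]=A\otimes_NA.\]
The other equality follows by applying $R$.
\end{proof}

\subsection{Notations}
\label{notD}
Decompose $a\in M$ over $\alpha(N)$, and let $\|a\|_\alpha\in N^+$ be the function $x\mapsto\|a_x\|$. Let $B$ be a model. Let $D\subset N$ be a separable unital \Cs-algebra containing $B$, and put $A_D=[\alpha(D)\beta(D)A]$. We require that
\[E^*\beta(D)E\subset D\qquad\text{and}\qquad\|a\|_\alpha\in D\quad(a\in A_D).\]
Such a $D$ is obtained by countably many enlargements. Write $[BD]=C_0(Y)$. Through $\alpha$ and $\beta$, an irreducible representation $\varrho$ of $A_D$ determines two points $x_\varrho,y_\varrho\in Y$. A subset of $Y$ is {\it saturated} if, for every $\varrho$, it contains both of these points or neither.

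\subsection{Proposition}
\label{refine}
{\it Let $\Omega'\subset Y$ be a saturated conull $G_\delta$ set. There is a model $B'=C_0(X)$ with $[BDB']=B'$, such that the induced map $X\to Y$ takes its values in $\Omega'$, the new leg is $A'=[\alpha(B')A_D]$, and $\|a\|_\alpha\in B'$ for all $a\in A'$.}

\begin{proof}
Consider the Hilbert $C_0(Y)$-modules $E^0=[ED]$ and $E^1=[\beta(D)ED]$. Let $\Omega''$ be the set of points where their fibers coincide. If $(v_n)$ is an increasing approximate unit of $[E^0E^{0*}]$, then $\Omega''$ is the set where $\xi^*(1-v_n)\xi$ decreases to $0$ for all $\xi$ in a countable dense subset of $E^1$. So it is a conull $G_\delta$ set.

By \ref{main}(iv), and since $W$ commutes with $1\otimes\beta(D)$, we have $W[\rho_{E^i}A_D]=[\rho_{E^i}A_D]$ for $i=0,1$. For each $\varrho$, this gives a unitary from $E^1_{y_\varrho}\otimes H_\varrho$ onto $E^1_{x_\varrho}\otimes H_\varrho$, which carries $E^0_{y_\varrho}\otimes H_\varrho$ onto $E^0_{x_\varrho}\otimes H_\varrho$. Hence $\Omega''$ is saturated. Write $\Omega=\Omega'\cap\Omega''$ as a decreasing intersection of open sets $O_j$.

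Fix a strictly positive contraction $a_0\in A_D$, a faithful normal state $\omega$ on $N$, and $j\ge1$. Put $m=j2^j$. The pairs $(x_\varrho,y_\varrho)$ with $\|\varrho(a_0)\|\ge1/m$ form a compact set. Let $\mathcal R$ be the smallest reflexive symmetric relation on $Y$ containing it. Choose a compact $K\subset\Omega$ with $\omega(K)\ge1-1/m$. The sets $\mathcal R^i(K)$ are compact subsets of $\Omega$.

By descending induction, choose $f_m,\dots,f_1\in C_c(O_j)$ with values in $[0,1]$, such that $f_i=1$ near $\mathcal R^i(K)$ and $f_{i+1}=1$ on $\mathcal R(\operatorname{supp}f_i)$. For $(x,y)\in\mathcal R$, we have $f_i(x)\le f_{i+1}(y)$, so the mean $f$ of the $f_i$ satisfies $|f(x)-f(y)|\le1/m$. Then $h_j=j(1-f)\in D$ equals $j$ outside $O_j$, and
\[\omega(h_j)\le2^{-j},\qquad\|(\alpha(h_j)-\beta(h_j))a_0\|\le2^{-j}.\]

The element $k=\exp(-\sum h_j)$ is injective. Let $C$ be the \Cs-algebra generated by $k$, without adjoining a unit, and put $B'=[BDC]=C_0(X)$. At a point of $X$, the value of $k$ is positive, so the values of the $h_j$ are bounded. The image of this point in $Y$ therefore belongs to $\Omega$. By Dini's theorem on $X$, we get $[E^1B']=[E^0B']=[EB']$.

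With $a_n=h_1+\dots+h_n$, the estimate above gives
\[\beta(k)a=\lim_n\beta(e^{-a_n})\alpha(e^{a_n})\alpha(k)a\qquad(a\in A_D),\]
and the same with $\alpha$ and $\beta$ exchanged. So $A'=[\alpha(B')\beta(B')A]=[\alpha(C)A_D]$. Using $[AE]=E$, we obtain
\[[\beta(B')EB']=[A'E]=[E^1B']=[EB'].\]
This is (M2), and (M1) is inherited from $B$. So $B'$ is a model.

Finally, let $a=\sum_{i\ge1}\alpha(k^i)c_i$ be a finite sum with $c_i\in A_D$. The function $t\mapsto\|\sum t^ic_i\|_\alpha$ belongs to $C_0(]0,1])\otimes[BD]$. Its image under $f\otimes b\mapsto f(k)b$ is $\|a\|_\alpha$, which therefore belongs to $B'$. Such elements $a$ are dense in $A'$.
\end{proof}

\subsection{Theorem}
\label{thcentral}
{\it Let $\gG$ have a central basis and a separable predual. In \ref{main}, one can take $B=C_0(X)$, with $X$ second countable, in such a way that:

(i) $A$ is a continuous field of \Cs-algebras over $X$, both through $\alpha$ and through $\beta$;

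(ii) $A\otimes_NA$ is Blanchard's minimal tensor product of these two fields \cite{Bl1};

(iii) $[\Gamma(A)(1\otimes A)]=[\Gamma(A)(A\otimes1)]=A\otimes_NA$; in particular, $\Gamma$ maps $A$ non-degenerately into $M(A\otimes_NA)$.}

\begin{proof}
Take the model given by \ref{refine}, with $\Omega'=Y$. The norm of $a$ in the fiber at $x$ is
\[\inf\{\|\alpha(f)a\|:f\in C_0(X),\ f(x)=1\}=\|a\|_\alpha(x),\]
which is continuous in $x$. Applying $R$, we get the same for $\beta$. This is (i).

This formula also shows that almost all fibers are faithfully represented in the direct integral decompositions. So the operator norm of $\sum a_i\otimes a_i'$ is the essential supremum of its fiberwise minimal norms. These norms depend lower semi-continuously on $x$, because both fields have continuous fields of faithful representations (\cite{Bl2}, 3.3). Since $\nu$ has full support, the essential supremum equals the supremum, which is (ii). Statement (iii) is \ref{cancel}.
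\end{proof}

\subsection{Remark}
The representation of the fiber of $A$ at $x$ on $E_x$ is faithful for almost every $x$. Faithfulness at every point is asserted in \cite{E2} for $A_n(W)$. For our models, we prove it only when $M$ is abelian.

\section{Abelian measured quantum groupoids}
\label{abelian}
We finish with the statement of (\cite{E2}, 7.1 and 7.2), now for a second countable groupoid. Applied to a standard measured groupoid, it gives a form of Ramsay's theorem \cite{Ra} in which the given Haar system becomes continuous.

\subsection{Theorem}
{\it Suppose that $M$ is abelian, with separable predual. Then $(N,M,\alpha,\beta,\Gamma,T,RTR,\nu)$ is the measured quantum groupoid of a second countable locally compact Hausdorff groupoid, equipped with a continuous Haar system of full support and a quasi-invariant Radon measure.}

\begin{proof}
Take a model as in \ref{thcentral}, and write $A=C_0(\mathcal G)$. The maps $\alpha,\beta$ give continuous maps $r,s:\mathcal G\to X$. They are open by \ref{thcentral}(i), and onto because $[AE]=E$ is full. By \ref{thcentral}(ii) and (iii), $\Gamma$ gives a continuous product on $\{(g,g'):s(g)=r(g')\}$.

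By \ref{main}(iv), there are unitaries $w(g):E_{s(g)}\to E_{r(g)}$ such that
\[u(\xi,\eta)(g)=(w(g)\xi_{s(g)}|\eta_{r(g)}).\]
So $g$ is determined by $r(g)$, $s(g)$ and $w(g)$, and \eqref{cop} gives $w(gg')=w(g)w(g')$. The group $\tau$ is trivial by (F3). So (F4) shows that the homeomorphism $g\mapsto g^{-1}$ dual to $R$ satisfies $w(g^{-1})=w(g)^*$. Thus $\mathcal G$ is a subgroupoid of the groupoid of unitaries between the fibers of $E$. The unit map $r(g)\mapsto gg^{-1}$ is continuous because $r$ is open.

The dense ideal $\mathfrak a$ contains $C_c(\mathcal G)$. So $T$ defines a continuous family of Radon measures $\mu^x$ on the fibers $r^{-1}(x)$. For $f\in C_c(\mathcal G)$, the continuous functions
\[g\mapsto\int f(gg')\,d\mu^{s(g)}(g')\qquad\text{and}\qquad g\mapsto\int f\,d\mu^{r(g)}\]
agree almost everywhere, by left invariance of $T$. They agree everywhere, since $\Phi$ has full support. The measure $\nu$ is quasi-invariant because $R$ is normal.

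It remains to obtain full support. Let $\Omega'$ be the set of $x$ such that $\operatorname{supp}\mu^x=r^{-1}(x)$. By invariance, $g\in\operatorname{supp}\mu^{r(g)}$ if and only if $g^{-1}g\in\operatorname{supp}\mu^{s(g)}$. So $\Omega'$ is saturated. For $a\in A$, the function $x\mapsto\|a\|_{L^\infty(\mu^x)}$ is lower semi-continuous, is dominated by the continuous function $\|a\|_\alpha$, and equals it almost everywhere. The set $\Omega'$ is where equality holds for all $a$, so it is a conull $G_\delta$ set.

Apply \ref{refine} to $\Omega'$, with $D=B+\mathbb C1$, and repeat the construction for the new model. Since $A'=[\alpha(B')A]$, each range fiber of the new groupoid is a closed subset of some $r^{-1}(x)$ with $x\in\Omega'$, and it carries the measure $\mu^x$. Hence the new Haar system has full support.
\end{proof}

\end{document}
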